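\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=29mm,bottom=29mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title[Sharp hypercontractivity on the Poisson space]{Sharp hypercontractivity on the Poisson space, with and without monotonicity}
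\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Key-words}: hypercontractivity, Poisson processes, Talagrand's inequality, pivotal points, global hypercontractivity.
2020 \emph{MS Classification}: 60H07; 60E15; 60G55.}

\begin{abstract}
Nourdin, Peccati and Yang proved that the Ornstein-Uhlenbeck semigroup of a Poisson random measure contracts $L^p$ into $L^{1+(p-1)e^t}$ on non-negative, non-increasing functionals. We prove that the optimal exponent is Nelson's Gaussian exponent $1+(p-1)e^{2t}$, and we compute the norm of the restricted semigroup for all $1<p,q<\infty$. We then remove the monotonicity assumption: Nelson's inequality holds for all non-negative functionals, up to a series with optimal coefficients that involves only iterated positive parts of the add-one cost. We deduce an $L^1$-$L^2$ inequality for every square-integrable functional. We also obtain a global hypercontractive inequality on product spaces with the best constant.
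\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of Nelson's hypercontractivity theorem survives on the Poisson space. Our starting point is the \emph{restricted hypercontractivity} of Nourdin, Peccati and Yang \cite{NPY}, which applies to non-increasing functionals and has an exponent smaller than the Gaussian one. We show that the loss in the exponent can be removed entirely, and that monotonicity can be traded for an explicit and sharp correction term.

We first describe the Gaussian results that serve as a benchmark. Throughout the paper, $\norm{\cdot}_p$ is the $L^p$ norm for the underlying probability measure, $u_+=\max(u,0)$, and $0\cdot\infty=0$. Unless stated otherwise, $1<p,q,r<\infty$ and $t\ge0$, and we write
\[
\rho=e^{-t},\qquad q_*=1+(p-1)e^{2t}.
\]

\subsection{The Gaussian benchmark}

Let $\{P^\ga_t\}$ be the Ornstein-Uhlenbeck semigroup of the standard Gaussian measure on $\mathbb R^k$. Nelson's theorem \cite{Nel} (see also \cite{BGL,G}) says that $\norm{P_t^\ga f}_q\le\norm f_p$ for all $f$ if and only if $q\le q_*$. Its dual form is
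\begin{equation}\label{e:nelson}
\EE[g\,P^\ga_tf]\le\norm f_p\norm g_r\qquad\text{whenever }(p-1)(r-1)\ge\rho^2 .
\end{equation}
A well-known consequence is Talagrand's $L^1$-$L^2$ inequality \cite{CEL,T}: for an absolute constant $c$ and all smooth $f$,
\[
\Var(f)\le c\sum_{i=1}^k\frac{\norm{\partial_if}_2^2}{1+\log(\norm{\partial_if}_2/\norm{\partial_if}_1)} .
\]

\subsection{Known inequalities for Poisson measures}

Let $\eta$ be a Poisson random measure on a measurable space $(\XX,\mathcal X)$, with $\sigma$-finite intensity $\la\neq0$, and let $\{P_t\}$ be its Ornstein-Uhlenbeck semigroup (see Section \ref{s:prelim}). The \emph{add-one cost} of a functional $F=F(\eta)$ is $D_xF=F(\eta+\de_x)-F(\eta)$, and $D^n_\bx=D_{x_n}\cdots D_{x_1}$ for $\bx=(x_1,\dots,x_n)$. We call $F$ \emph{non-increasing} if $D_xF\le0$, $\PP\otimes\la$-a.e.

The Poincar\'e inequality $\Var(F)\le\int\norm{D_xF}_2^2\,\la(dx)$ holds for every $F\in L^2(\PP)$, but $\{P_t\}$ is not hypercontractive \cite{BL,Su}. The following substitute was derived in \cite{NPY} from Wu's modified logarithmic Sobolev inequality \cite{W}. An earlier version is attributed there to S.~Bachmann.

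\begin{fact}[{\cite[Theorems 1.4 and 1.6]{NPY}}]\label{f:npy}
{\rm(i)} If $F\ge0$ is non-increasing, then
\[
\norm{P_tF}_{1+(p-1)e^t}\le\norm F_p .
\]
{\rm(ii)} Let $F\in L^2(\PP)$ satisfy either $DF\ge0$ and $D^2F\le0$, or $DF\le0$ and $D^2F\ge0$. Then, for an absolute constant $c$,\footnote{In the arXiv version of \cite{NPY}, the statement has $c=1/2$ and the examples use $c=2$. The functional $F=\eta(B)$ shows that $c\ge1$.}
\[
\Var(F)\le c\int\frac{\norm{D_xF}_2^2}{1+\log(\norm{D_xF}_2/\norm{D_xF}_1)}\,\la(dx).
\]
\end{fact}

It is also shown in \cite{NPY} that (ii) fails for general $F$, even monotone. Bhattacharjee and O'Clarey \cite{BO} recently used (i) to extend (ii) to non-increasing integrands other than $DF$, in their study of superconcentration. We are not aware of any earlier improvement of (i).

Two ideas from discrete analysis are close to ours. The first is \emph{global hypercontractivity}, due to Keevash, Lifshitz, Long and Minzer \cite{KLLM} and sharpened by Keller, Lifshitz and Marcus \cite{KLM}. It repairs the $L^2\to L^q$ inequality on general product spaces by adding a sum of norms of iterated derivatives. The second is the use of functions with bounded ratios between neighbouring states to compare logarithmic Sobolev inequalities \cite{STY,TY}.

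\subsection{Main results}

We begin with the optimal form of Fact \ref{f:npy}(i). The threshold is the same for every non-zero intensity.

\begin{theorem}[Nelson's exponent]\label{t:nelson}
The inequality $\norm{P_tF}_q\le\norm F_p$ holds for every non-increasing $F\ge0$ if and only if $q\le1+(p-1)e^{2t}$.
\end{theorem}

This is a special case of an exact formula. For $a\ge0$, put
\begin{equation}\label{e:Delta}
\ph_p(a)=\frac{a^p-1}p-(a-1),\qquad\Delta(a)=\ph_q\big(1+\rho(a-1)\big)-\ph_p(a).
\end{equation}
For $K\ge1$, let $\cC_K$ be the cone of functionals $F\ge0$ such that $F(\eta+\de_x)\le KF(\eta)$, $\PP\otimes\la$-a.e. Thus $\cC_1$ is the class in Theorem \ref{t:nelson}.

\begin{theorem}[Exact restricted norms]\label{t:norm}
For all $1<p,q<\infty$, $t\ge0$ and $K\ge1$,
\begin{equation}\label{e:norm}
\sup\big\{\norm{P_tF}_q:\ F\in\cC_K,\ \norm F_p\le1\big\}=\exp\Big(\la(\XX)\max_{0\le a\le K}\Delta(a)\Big).
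\end{equation}
If $K>1$, this quantity equals $1$ if and only if $\Delta(K)\le0$.
\end{theorem}

We now drop all assumptions on $F$. Define the nonlinear operators
\[
\nabla^K_xF=\big(F(\eta+\de_x)-KF(\eta)\big)_+,\qquad\nabla^K_\bx=\nabla^K_{x_n}\cdots\nabla^K_{x_1},
\]
and omit $K$ when $K=1$, so that $\nabla_xF=(D_xF)_+$. For $n=0$, the operator $\nabla^K_\bx$ is the identity and there is no integration over $\bx$. The next statement is the Poisson counterpart of \eqref{e:nelson}.

\begin{theorem}[Hypercontractivity without monotonicity]\label{t:two}
Suppose that $(p-1)(r-1)\ge e^{-2t}$. Then, for all functionals $F,G\ge0$,
\begin{equation}\label{e:two}
\EE[G\,P_tF]\le\norm F_p\norm G_r+\sum_{n\ge1}\frac{e^{-nt}}{n!}\int_{\XX^n}\norm{\nabla_\bx F}_p\norm{\nabla_\bx G}_r\,\la^n(d\bx).
\end{equation}
The condition on $p,r,t$ is necessary. If $1/p+1/r>1$ and $\XX$ has subsets of arbitrarily small positive measure, then no coefficient $e^{-nt}/n!$ can be lowered, even if the others are increased.
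\end{theorem}

The series vanishes as soon as one of $F,G$ is non-increasing. When $1/p+1/r\le1$ it is not needed, by H\"older's inequality. There is also a version for the $L^q$ norm, which undergoes a transition at $q=3$.

\begin{theorem}\label{t:one}
Let $p<q$. There is a finite $C\ge0$ such that
\begin{equation}\label{e:one}
\norm{P_tF}_q^q\le\norm F_p^q+\sum_{n\ge1}\frac{C^n}{n!}\int_{\XX^n}\norm{\nabla_\bx F}_p^q\,\la^n(d\bx)\qquad\text{for all }F\ge0
\end{equation}
if and only if
\begin{equation}\label{e:range}
q<q_*\qquad\text{or}\qquad q=q_*\le3 .
\end{equation}
In that case the best constant is
\begin{equation}\label{e:C}
C_{p,q,t}=\sup_{a>1}\frac{q\Delta(a)}{(a-1)^q},
\end{equation}
and every $F\ge0$ also satisfies
\begin{equation}\label{e:defect}
\norm{P_tF}_q^q\le\norm F_p^q+C_{p,q,t}\int\EE[(D_xF)_+^q]\,\la(dx).
\end{equation}
Both bounds hold for signed $F\in L^1(\PP)$ if $\nabla_\bx F$ and $(D_xF)_+$ are replaced by $|D^n_\bx F|$ and $|D_xF|$.
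\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] In the range \eqref{e:range}, one has $C_{p,2,t}=\rho^2$ and $C_{2,4,t}=\rho^4(1-\rho^2)/(1-3\rho^2)$.
\item[(b)] Theorem \ref{t:nelson} on its own can also be reached by Gross's method \cite{G}, by inserting the elementary bound \eqref{e:z} below into Wu's inequality. For the other statements we use a different route, namely an interpolation in the intensity. It is a jump analogue of Neveu's proof of Nelson's theorem \cite{Nev} and of heat-flow monotonicity \cite{BCCT}.
\item[(c)] Compared with the inequalities of \cite{KLLM,KLM}, the new features of \eqref{e:one} are the full range of $p,q,t$, the exact constant, and the one-sided derivatives. It is the last feature that makes \eqref{e:one} contain restricted hypercontractivity. We return to product spaces in Section \ref{s:product}.
\end{itemize}
\end{remark}

Our last main result removes the sign conditions from Fact \ref{f:npy}(ii).

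\begin{theorem}[$L^1$-$L^2$ bound for arbitrary functionals]\label{t:tal}
Let $F\in L^2(\PP)$ and $K\ge1$. Let $(H_x)_{x\in\XX}$ be a jointly measurable family of non-negative functionals with $|D_xF|\le H_x$ a.e. For $\bx\in\XX^n$, $n\ge1$, set
\[
H_\bx=\nabla^K_{x_n}\cdots\nabla^K_{x_2}H_{x_1},\qquad L_\bx=\frac{\log(\norm{H_\bx}_2/\norm{H_\bx}_1)}{1+\log K},
\]
with $L_\bx=0$ if $\norm{H_\bx}_2\in\{0,\infty\}$. Then, for every $M\in\{1,2,\dots,\infty\}$,
\begin{equation}\label{e:tal}
\Var(F)\le\sum_{1\le n<M}\frac1{n!}\int_{\XX^n}\frac{\norm{H_\bx}_2^2}{1+L_\bx/(n+1)}\,\la^n(d\bx)+\frac1{M!}\int_{\XX^M}\norm{H_\bx}_2^2\,\la^M(d\bx),
\end{equation}
where the last term is omitted if $M=\infty$.
\end{theorem}

Take $H_x=|D_xF|$ and $K=1$. Then $M=1$ gives the Poincar\'e inequality, and $M=2$ gives
\[
\Var(F)\le\int\frac{\norm{D_xF}_2^2}{1+\frac12\log(\norm{D_xF}_2/\norm{D_xF}_1)}\,\la(dx)+\frac12\iint\EE\big[(D_y|D_xF|)_+^2\big]\,\la(dx)\la(dy).
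\]
Under the assumptions of Fact \ref{f:npy}(ii) the double integral vanishes. What remains is half of the corresponding bound in \cite{BO}, and it is an equality for $F=\eta(B)$. More generally, if $H_x\in\cC_K$ for a.e.\ $x$, then
\begin{equation}\label{e:talK}
\Var(F)\le\int\frac{\norm{H_x}_2^2}{1+\dfrac{\log(\norm{H_x}_2/\norm{H_x}_1)}{2(1+\log K)}}\,\la(dx).
\end{equation}

\subsection{Two examples}\label{ss:examples}

\subsubsection{Increasing events}\label{sss:events}
Let $A$ be a measurable set of configurations that is stable under the addition of points, and write $\de_\bx=\de_{x_1}+\dots+\de_{x_n}$. We claim that $\nabla_\bx1_A(\mu)$ is the indicator that \emph{all the $x_i$ are pivotal}, meaning that
\[
\mu+\de_\bx\in A\quad\text{and}\quad\mu+\de_\bx-\de_{x_i}\notin A\ \text{ for every }i.
\]
Indeed, call this indicator $J_\bx(\mu)$, and suppose that $J_\bx(\mu+\de_y)=1$. By monotonicity $\mu+\de_\bx-\de_{x_i}\notin A$ for every $i$, so that $J_\bx(\mu)=0$ exactly when $\mu+\de_\bx\notin A$. Hence $\nabla_yJ_\bx=J_{(\bx,y)}$, and the claim follows by induction.

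Writing $\pi_n(\bx)=\EE[J_\bx]$, Theorems \ref{t:two} and \ref{t:tal} give
\begin{align}
\EE[1_AP_t1_A]&\le\PP(\eta\in A)^{\frac2{1+\rho}}+\sum_{n\ge1}\frac{\rho^n}{n!}\int\pi_n^{\frac2{1+\rho}}\,d\la^n,\notag\\
\Var(1_A)&\le\sum_{n\ge1}\frac1{n!}\int\frac{\pi_n}{1+\frac{1}{2n+2}\log(1/\pi_n)}\,d\la^n.\label{e:piv}
\end{align}
These bounds are informative when few points can be pivotal at the same time.

Now let $A=\{\mu:\mu(B)\ge k\}$, with $k\ge1$ and $\ga=\la(B)\in(0,\infty)$. Then
\begin{equation}\label{e:thr}
\nabla_\bx1_A=1_{B^n}(\bx)\ind{\eta(B)=k-n}\qquad(n\ge1),
\end{equation}
which vanishes for $n>k$. As $\ga\to0$, both $\Var(1_A)$ and the $k$-th term of \eqref{e:piv} are equivalent to $\ga^k/k!$, while the earlier terms are $O(\ga^k/\log(1/\ga))$. So none of the coefficients $1/n!$ in \eqref{e:piv} can be lowered.

With $\ga=1$ and $k\to\infty$, the same event gives the counterexample of \cite{NPY} to an unrestricted $L^1$-$L^2$ inequality. Here $\Var(1_A)\sim e^{-1}/k!$, and the Poincar\'e inequality only gives the bound $w=e^{-1}/(k-1)!$. Choose $K=2k$ and
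\[
H_x=1_B(x)\,K^{\eta(B)-k+1}\ind{\eta(B)\le k-1}.
\]
Then $D_x1_A\le H_x\le1$ and $H_x\in\cC_K$. Since $\PP(\eta(B)=k-1-j)\le k^jw$, we have $w\le\norm{H_x}_2^2\le\norm{H_x}_1\le2w$ for $x\in B$. Thus $\log(\norm{H_x}_2/\norm{H_x}_1)\sim\frac12k\log k$, and \eqref{e:talK} yields the correct order $O(1/k!)$. This also shows that $1+\log K$ cannot be replaced by $o(\log K)$ in \eqref{e:talK}.

\subsubsection{Free energies}
Let $(\Sigma,\nu)$ be a probability space, and let $\psi:\XX\times\Sigma\to[1,K]$ be measurable, with $\sup_\sigma\int(\psi_x(\sigma)-1)\la(dx)<\infty$. Set
\[
Z=\int\prod_{x\in\eta}\psi_x(\sigma)\,\nu(d\sigma),\qquad F=\log Z,
\]
and denote by $\langle\cdot\rangle$ the associated Gibbs average. This covers the Brownian directed polymer of \cite{CY} with parameter $\beta=\log K\ge0$. Since $Z\ge1$ is integrable, $F\in L^2(\PP)$.

The second derivative $D^2_{x,y}F=\log\langle\psi_x\psi_y\rangle-\log\langle\psi_x\rangle-\log\langle\psi_y\rangle$ has no fixed sign in general, so Fact \ref{f:npy}(ii) does not apply. On the other hand, adding a point multiplies $\langle\psi_x-1\rangle$ by at most $K$, and $\log(1+Ku)\le K\log(1+u)$ for $u\ge0$. Therefore $D_xF=\log(1+\langle\psi_x-1\rangle)$ belongs to $\cC_K$, and \eqref{e:talK} holds with $H_x=D_xF$.

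\section{Stochastic analysis for Poisson measures: notation and tools}\label{s:prelim}

We refer to \cite{L,LP} for the facts recalled in this section. Let $\mathbf N$ be the space of countable sums of finite integer-valued measures on $\XX$, with its usual $\sigma$-field. A \emph{functional} is a measurable map $F:\mathbf N\to\mathbb R$, and we also write $F$ for $F(\eta)$. We may assume that $\eta$ is a countable sum of Dirac masses. For $F\ge0$ or $F\in L^1(\PP)$, the Ornstein-Uhlenbeck semigroup is given by Mehler's formula
\begin{equation}\label{e:mehler}
P_tF=\EE[F(\eta^{\rho}+\eta')\mid\eta].
\end{equation}
Here $\eta^\rho$ retains each point of $\eta$ independently with probability $\rho$, and $\eta'$ is an independent Poisson measure with intensity $(1-\rho)\la$. The operator $P_t$ preserves positivity and contracts every $L^p(\PP)$.

Mecke's formula states that $\EE\int h(\eta+\de_x,x)\la(dx)=\EE\int h(\eta,x)\eta(dx)$ for measurable $h\ge0$. In particular, if $H=0$ a.s., then $H(\eta+\de_y)=0$, $\PP\otimes\la$-a.e. Since $0\le\nabla^K_yH\le H(\eta+\de_y)$ for $H\ge0$, induction on $n$ gives
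\begin{equation}\label{e:vanish}
F\in\cC_K\quad\Longrightarrow\quad\nabla^K_\bx F=0\quad\PP\otimes\la^n\text{-a.e., for every }n\ge1 .
\end{equation}

Let $F\in L^2(\PP)$ have chaos decomposition $\sum_{k\ge0}F_k$. For $t>0$ one has $D_xP_tF=e^{-t}P_tD_xF$ a.e., and $\int\norm{D_xP_tF}_2^2\la(dx)=\sum_{k\ge1}ke^{-2kt}\norm{F_k}_2^2$ (see \cite[Chapters 18 and 20]{LP}). Integrating in $t$, we get
\begin{equation}\label{e:var}
\Var(F)=\int_0^\infty2e^{-2t}\int\norm{P_tD_xF}_2^2\,\la(dx)\,dt .
\end{equation}

Our test functions are the exponentials $F=a^{\eta(B)}$, where $a\ge0$, $0^0=1$ and $\ga=\la(B)\in(0,\infty)$. With $y=1+\rho(a-1)$, formula \eqref{e:mehler} gives $P_tF=e^{\ga(1-\rho)(a-1)}y^{\eta(B)}$. Moreover $\log\norm F_p=\ga(\ph_p(a)+a-1)$. It follows that
\begin{equation}\label{e:exp}
\norm{P_tF}_q=e^{\ga\Delta(a)}\norm F_p,\qquad\nabla_\bx F=(a-1)_+^n1_{B^n}(\bx)F .
\end{equation}

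Finally, suppose that $\la(\XX)<\infty$. Let $\mathcal B$ be the space, with the supremum norm, of bounded functions of finite configurations $\mu=\de_{x_1}+\dots+\de_{x_n}$ that are measurable in $(x_1,\dots,x_n)$ for each $n\ge0$. The empty configuration is denoted by $0$. We use the following bounded operators on $\mathcal B$:
\[
\tau_xH=H(\cdot+\de_x),\qquad\mathcal AH=\int D_xH\,\la(dx),\qquad Q_s=e^{s\mathcal A},\qquad RH(\mu)=\EE[H(\mu^\rho)].
\]
The Markov operator $Q_s$ averages over the addition of a Poisson measure with intensity $s\la$. It commutes with $\tau_x$, and $Q_1H(0)=\EE[H]$. From the definitions, and the fact that a thinned Poisson measure is Poisson,
\begin{equation}\label{e:ops}
P_t=RQ_{1-\rho},\qquad\tau_xR=(1-\rho)R+\rho R\tau_x,\qquad Q_sRH(0)=Q_{\rho s}H(0).
\end{equation}

\section{Proofs}

\subsection{Scalar estimates}

We have $\ph_p(a)=\int_1^a(v^{p-1}-1)dv$. Hence $\ph_p$ is convex, non-negative and increasing on $[1,\infty)$, and $\ph_p(a)$ is non-decreasing in $p$. With $y=1+\rho(a-1)$,
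\begin{equation}\label{e:second}
\Delta(1)=\Delta'(1)=0,\qquad\Delta''(a)=(q-1)\rho^2y^{q-2}-(p-1)a^{p-2}.
\end{equation}
In particular, $\Delta''(1)$ has the sign of $q-q_*$.

\begin{lemma}\label{l:key}
One has $\Delta\le0$ on $[0,1]$ if and only if $q\le q_*$.
\end{lemma}

\begin{proof}
If $q>q_*$, then $\Delta(a)>0$ for $a\ne1$ close to $1$, by \eqref{e:second}. For the converse we may assume that $q=q_*$ and $0<a<1$. View $q=1+(p-1)e^{2t}$ and $y=1-e^{-t}(1-a)$ as functions of $t$. Since $\ph_q(y)=\ph_p(a)$ at $t=0$, it suffices to show that $\ph_q(y)$ is non-increasing in $t$. We have $q'=2(q-1)$ and $y'=1-y$, so that, with $z=y^{q/2}\in(0,1)$,
\[
\frac d{dt}\ph_q(y)=\frac{2(q-1)}{q^2}\big(2z^2\log z-z^2+1\big)-(1-y)(1-y^{q-1}).
\]
First,
\begin{equation}\label{e:z}
2z^2\log z-z^2+1\le2(1-z)^2,\qquad0<z\le1 .
\end{equation}
Indeed, the right side minus the left side vanishes at $z=1$ together with its derivative, and has second derivative $-4\log z\ge0$. Second, the Cauchy-Schwarz inequality gives the classical Stroock-Varopoulos bound
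\[
(1-z)^2=\frac{q^2}4\Big(\int_y^1v^{q/2-1}dv\Big)^2\le\frac{q^2}{4(q-1)}(1-y)(1-y^{q-1}).
\]
Together, the two bounds show that $\frac d{dt}\ph_q(y)\le0$.
\end{proof}

\begin{lemma}\label{l:shape}
{\rm(i)} If $K>1$ and $\Delta(K)\le0$, then $\Delta\le0$ on $[0,K]$.

{\rm(ii)} If $p<q=q_*$, then $\Delta'''(1)>0$.

{\rm(iii)} If $p\le q=2$, $K\ge1$ and $\rho^2\le(p-1)K^{p-2}$, then $2\Delta(a)\le\rho^2(a-K)_+^2$ for all $a\ge0$.
\end{lemma}

\begin{proof}
If $q\le p$, then $\ph_q(y)\le\ph_p(y)\le\rho\ph_p(a)\le\ph_p(a)$, and (i) is clear. Let $q>p$. By \eqref{e:second}, $\Delta''(a)$ has the sign of
\[
w(a)=\log\frac{(q-1)\rho^2}{p-1}+(q-2)\log y-(p-2)\log a .
\]
The function $ay\,w'(a)=(q-p)\rho a-(p-2)(1-\rho)$ is increasing in $a$. Moreover,
\begin{equation}\label{e:w}
w'(1)=\big[(q-1)\rho-(p-1)\big]+(1-\rho)>0\qquad\text{if }q\ge q_* .
\end{equation}
When $q=q_*$ we have $\Delta'''(1)=(p-1)w'(1)$, which proves (ii).

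If $q>q_*$, then $w(1)>0$ and $w$ increases on $[1,\infty)$ by \eqref{e:w}, so that $\Delta(K)>0$. The hypothesis of (i) therefore forces $q\le q_*$. Then $\Delta\le0$ on $[0,1]$ by Lemma \ref{l:key}, and $w(1)\le0$. As $w'$ changes sign at most once, from negative to positive, there is $a_0\in[1,K]$ such that $\Delta$ is concave on $[1,a_0]$ and convex on $[a_0,K]$. On the first interval $\Delta\le0$ by \eqref{e:second}. On the second, $\Delta\le\max(\Delta(a_0),\Delta(K))\le0$. This proves (i).

For (iii), consider the function
\[
2\Delta(a)-\rho^2(a-K)_+^2=\rho^2(a-1)^2-2\ph_p(a)-\rho^2(a-K)_+^2 .
\]
It is $C^1$, and it vanishes at $1$ together with its derivative. Its second derivative is $2\rho^2-2(p-1)a^{p-2}\le0$ on $(0,K)$, and $-2(p-1)a^{p-2}$ on $(K,\infty)$. So it is concave, and hence non-positive.
\end{proof}

\begin{lemma}\label{l:young}
Let $1/q+1/r=1$, $K\ge1$ and $m=\max_{[0,K]}\Delta$. Then, for all $a,b\ge0$,
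\[
\rho(a-1)(b-1)-\ph_p(a)-\ph_r(b)\le m+\rho(a-K)_+(b-1)_+ .
\]
\end{lemma}

\begin{proof}
Young's inequality $yb\le y^q/q+b^r/r$ reads $(y-1)(b-1)\le\ph_q(y)+\ph_r(b)$. So the left side is at most $\Delta(a)$, which settles the case $a\le K$. If $a>K$, then $\ph_p(a)\ge\ph_p(K)$. The left side therefore exceeds its value at $(K,b)$ by at most $\rho(a-K)(b-1)$.
\end{proof}

\subsection{Interpolation in the intensity}

Call a family $(F_\bx)$ of non-negative functionals, indexed by $\bx\in\bigcup_{n\ge0}\XX^n$, \emph{$K$-admissible} if it is jointly measurable in $(\bx,\mu)$ and
\begin{equation}\label{e:adm}
F_\bx(\mu+\de_y)\le KF_\bx(\mu)+F_{(\bx,y)}(\mu)\qquad\text{for all }\bx,\ y,\ \mu .
\end{equation}
Its \emph{root} is the member $F_\emptyset$ with $n=0$. If $F\ge0$, then $(\nabla^K_\bx F)$ is $K$-admissible with root $F$. If $F$ is signed, then $(|D^n_\bx F|)$ is $1$-admissible with root $|F|$. All our upper bounds come from the next statement.

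\begin{proposition}\label{p:main}
Let $K\ge1$, and let $(F_\bx)$ be $K$-admissible with root $F$.

{\rm(a)} Let $1/q+1/r=1$ and $m=\max_{[0,K]}\Delta$. If $(G_\bx)$ is $1$-admissible with root $G$, then
\[
\EE[G\,P_tF]\le e^{m\la(\XX)}\sum_{n\ge0}\frac{\rho^n}{n!}\int\norm{F_\bx}_p\norm{G_\bx}_r\,\la^n(d\bx).
\]

{\rm(b)} Suppose that $p\le q$, and that $C\ge0$ satisfies $q\Delta(a)\le C(a-K)_+^q$ for all $a\ge0$. Then, for every $M\in\{0,1,\dots,\infty\}$,
\[
\norm{P_tF}_q^q\le\sum_{0\le n<M}\frac{C^n}{n!}\int\norm{F_\bx}_p^q\,\la^n(d\bx)+\frac{C^M}{M!}\int\norm{F_\bx}_q^q\,\la^M(d\bx),
\]
where the last term is omitted if $M=\infty$.
\end{proposition}

Assume for the moment that $\la(\XX)<\infty$. For $0\le s\le1$ and non-negative $H\in\mathcal B$, define
\[
U_s=RQ_{(1-\rho)s},\qquad h_s[H]=U_s\big((Q_{1-s}H^p)^{1/p}\big),\qquad g_s[H]=(Q_{1-s}H^r)^{1/r}.
\]
Then $h_0[H](0)=\norm H_p$ and $h_1[H]=P_tH$, while $g_0[H](0)=\norm H_r$ and $g_1[H]=H$. The maps $h_s$ and $g_s$ are monotone and positively homogeneous, and they fix constants. By Minkowski's inequality they are also subadditive.

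\begin{lemma}\label{l:flow}
Let $H\in\mathcal B$ with $\inf H>0$. Put $h=h_s[H]$, $g=g_s[H]$, $a_x=h_s[\tau_xH]/h$ and $b_x=g_s[\tau_xH]/g$. Then $h$ and $g$ are $C^1$ functions of $s$ with values in $\mathcal B$, and
\begin{align*}
\tau_xh&=h\,\big(1+\rho(a_x-1)\big),&\partial_sh&\le-h\int\big[\rho(a_x-1)+\ph_p(a_x)\big]\la(dx),\\
\tau_xg&=g\,b_x,&\partial_sg&=-g\int\big[(b_x-1)+\ph_r(b_x)\big]\la(dx).
\end{align*}
\end{lemma}

\begin{proof}
Let $u=(Q_{1-s}H^p)^{1/p}$. It takes values in $[\inf H,\sup H]$, so it is $C^1$ in $s$. From $\partial_s(u^p)=-\mathcal A(u^p)$ we get
\[
\partial_su=-\frac up\int\Big[\Big(\frac{\tau_xu}u\Big)^p-1\Big]\la(dx)=-\int\Big[D_xu+u\,\ph_p\Big(\frac{\tau_xu}u\Big)\Big]\la(dx).
\]
Also $\tau_xu=(Q_{1-s}(\tau_xH)^p)^{1/p}$. With $r$ in place of $p$, these are the assertions about $g$.

Next, $h=U_su$ and $U_s\tau_xu=ha_x$, so the formula for $\tau_xh$ follows from \eqref{e:ops}. Since $\partial_sU_s=(1-\rho)U_s\mathcal A$,
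\[
\partial_sh=-\int U_s\Big[\rho D_xu+u\,\ph_p\Big(\frac{\tau_xu}u\Big)\Big]\la(dx).
\]
Here $U_sD_xu=h(a_x-1)$. At each configuration, $V\mapsto U_s(uV)/U_su$ is the expectation under a probability measure. Jensen's inequality then gives $U_s[u\,\ph_p(\tau_xu/u)]\ge h\,\ph_p(a_x)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
In Steps 1--3 we assume that $\la(\XX)<\infty$, and that all the $F_\bx$ and $G_\bx$ are bounded by a common constant $\ell$.

\smallskip
\emph{Step 1: differential inequalities.} Fix $\bx$ and $\ep>0$. We use the notation of Lemma \ref{l:flow}, with $h$ and $a_y$ built from $F_\bx+\ep$, and with $g$ and $b_y$ built from $G_\bx+\ep$. Since $K\ge1$, \eqref{e:adm} gives $\tau_y(F_\bx+\ep)\le K(F_\bx+\ep)+F_{(\bx,y)}$, and similarly for $G$. By monotonicity and subadditivity,
\begin{equation}\label{e:mink}
h\,(a_y-K)_+\le h_s[F_{(\bx,y)}],\qquad g\,(b_y-1)_+\le g_s[G_{(\bx,y)}].
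\end{equation}
In case (a), Lemmas \ref{l:flow} and \ref{l:young} and \eqref{e:mink} give
\begin{align*}
(\mathcal A+\partial_s)(hg)&\le hg\int\big[\rho(a_y-1)(b_y-1)-\ph_p(a_y)-\ph_r(b_y)\big]\la(dy)\\
&\le m\la(\XX)\,hg+\rho\int h_s[F_{(\bx,y)}]\,g_s[G_{(\bx,y)}]\,\la(dy).
\end{align*}
In case (b), we obtain in the same way
\begin{align*}
(\mathcal A+\partial_s)(h^q)&\le h^q\int\Big[\big(1+\rho(a_y-1)\big)^q-1-q\rho(a_y-1)-q\ph_p(a_y)\Big]\la(dy)\\
&=h^q\int q\Delta(a_y)\,\la(dy)\le C\int h_s[F_{(\bx,y)}]^q\,\la(dy).
\end{align*}

\emph{Step 2: integration.} Define
\[
\Theta_\bx(s)=\begin{cases}e^{-sm\la(\XX)}\,Q_s\big(h_s[F_\bx]\,g_s[G_\bx]\big)(0)&\text{in case (a)},\\ Q_s\big(h_s[F_\bx]^q\big)(0)&\text{in case (b)}.\end{cases}
\]
Let $c=\rho$ in case (a) and $c=C$ in case (b). For a $C^1$ path $V_s$ in $\mathcal B$, we have $\frac d{ds}Q_sV_s=Q_s(\mathcal A+\partial_s)V_s$. Apply $Q_s$ to the inequalities of Step 1, integrate in $s$, and let $\ep\to0$. The limit is justified because adding $\ep$ to $H$ changes $h_s[H]$ and $g_s[H]$ by at most $\ep$. The result is
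\[
\Theta_\bx(s)\le\Theta_\bx(0)+c\int_0^s\!\!\int\Theta_{(\bx,y)}(v)\,\la(dy)\,dv .
\]
Iterating $M$ times, we get
\begin{equation}\label{e:iter}
\Theta_\emptyset(1)\le\sum_{0\le n<M}\frac{c^n}{n!}\int\Theta_\bx(0)\,\la^n(d\bx)+\frac{c^M}{M!}\int\sup_{0\le s\le1}\Theta_\bx(s)\,\la^M(d\bx).
\end{equation}

\emph{Step 3: identification of the terms.} In case (a), $\Theta_\emptyset(1)=e^{-m\la(\XX)}\EE[GP_tF]$ and $\Theta_\bx(0)=\norm{F_\bx}_p\norm{G_\bx}_r$. In case (b), $\Theta_\emptyset(1)=\norm{P_tF}_q^q$ and $\Theta_\bx(0)=\norm{F_\bx}_p^q$. The $\Theta_\bx$ are uniformly bounded, so the last term of \eqref{e:iter} tends to $0$ as $M\to\infty$. This proves (a), and (b) for $M=\infty$.

For finite $M$, Jensen's inequality and $p\le q$ give $h_s[H]^q\le U_sQ_{1-s}H^q$. By \eqref{e:ops},
\[
\Theta_\bx(s)\le Q_{\rho s}Q_{(1-\rho)s}Q_{1-s}(F_\bx^q)(0)=\norm{F_\bx}_q^q .
\]
Inserting this in \eqref{e:iter} completes the proof of (b).

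\smallskip
\emph{Step 4: approximation.} Let $\la$ be $\sigma$-finite, with the families still bounded by $\ell$. Choose sets $B_k\uparrow\XX$ of finite measure, and let $\eta_k$ be the restriction of $\eta$ to $B_k$. For $\bx\in B_k^n$ and a finite configuration $\mu$ in $B_k$, put
\[
F^k_\bx(\mu)=\EE\big[F_\bx(\mu+(\eta-\eta_k))\big].
\]
Condition \eqref{e:adm} is linear, so $(F^k_\bx)$ is $K$-admissible on $B_k$. Since $F^k_\bx(\eta_k)=\EE[F_\bx\mid\eta_k]$, its $L^p$ and $L^q$ norms are at most those of $F_\bx$. We treat $(G_\bx)$ in the same way.

By \eqref{e:mehler}, $P_t$ acts on functionals of $\eta_k$ as the Ornstein-Uhlenbeck semigroup of $\eta_k$. Steps 1--3, and $m\ge\Delta(1)=0$, therefore give the desired bounds with $\EE[F\mid\eta_k]$ and $\EE[G\mid\eta_k]$ in place of $F$ and $G$ on the left side. These martingales converge to $F$ and $G$ in $L^q(\PP)$ and $L^r(\PP)$ respectively, so we may let $k\to\infty$.

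Finally, for unbounded families, $(F_\bx\wedge\ell)$ is $K$-admissible because $(Ku+v)\wedge\ell\le K(u\wedge\ell)+v\wedge\ell$ for $u,v\ge0$. The same applies to $(G_\bx\wedge\ell)$, and we conclude by monotone convergence as $\ell\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{t:nelson} and \ref{t:norm}}

Let $F\in\cC_K$, $m=\max_{[0,K]}\Delta$ and $1/q+1/r=1$. Apply Proposition \ref{p:main}(a) to $(\nabla^K_\bx F)$ and $(\nabla_\bx G)$, where $G\ge0$ is bounded. By \eqref{e:vanish}, only the term $n=0$ remains, so that $\EE[GP_tF]\le e^{m\la(\XX)}\norm F_p\norm G_r$. Duality gives the upper bound in \eqref{e:norm}.

For the lower bound, choose $a\in[0,K]$ with $\Delta(a)=m$. Then $a^{\eta(B)}\in\cC_K$, and it suffices to let $\la(B)\uparrow\la(\XX)$ in \eqref{e:exp}.

Thus the supremum in \eqref{e:norm} equals $1$ exactly when $\Delta\le0$ on $[0,K]$. For $K=1$, Lemma \ref{l:key} turns this into Theorem \ref{t:nelson}. For $K>1$, Lemma \ref{l:shape}(i) gives the last assertion of Theorem \ref{t:norm}.\qed

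\subsection{Proof of Theorem \ref{t:two}}

Let $q=r/(r-1)$. The condition $(p-1)(r-1)\ge\rho^2$ is equivalent to $q\le q_*$. So \eqref{e:two} follows from Proposition \ref{p:main}(a) with $K=1$, where $m=0$ by Lemma \ref{l:key}. Conversely, \eqref{e:two} and \eqref{e:vanish} imply that $\norm{P_tF}_q\le\norm F_p$ on $\cC_1$, and hence that $q\le q_*$.

Now let $\theta=1/p+1/r>1$, and suppose that \eqref{e:two} holds with finite coefficients $c_n$ in place of $\rho^n/n!$. Fix $k\ge1$, take $F=G=\ind{\eta(B)\ge k}$, and let $\ga=\la(B)\to0$. The left side is at least $\PP(\eta^\rho(B)\ge k)\sim(\rho\ga)^k/k!$. By \eqref{e:thr}, the terms with $n>k$ vanish, and the $k$-th term is $c_k\ga^ke^{-\theta\ga}$. The terms with $0\le n<k$ are $O(\ga^{n+(k-n)\theta})=o(\ga^k)$. Hence $c_k\ge\rho^k/k!$.\qed

\subsection{Proof of Theorem \ref{t:one}}

By \eqref{e:exp}, inequality \eqref{e:one} holds for all exponentials $a^{\eta(B)}$ if and only if
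\begin{equation}\label{e:crit}
q\Delta(a)\le C(a-1)_+^q\qquad\text{for all }a\ge0 .
\end{equation}
Conversely, assume \eqref{e:crit}. Proposition \ref{p:main}(b), applied to $(\nabla_\bx F)$ with $M=\infty$ and $M=1$, gives \eqref{e:one} and \eqref{e:defect} with the constant $C$. For signed $F$, use $|P_tF|\le P_t|F|$ and the family $(|D^n_\bx F|)$.

By Lemma \ref{l:key}, \eqref{e:crit} holds if and only if $q\le q_*$ and $C\ge C_{p,q,t}$. It remains to decide when $C_{p,q,t}$ is finite. Since $p<q$, the ratio in \eqref{e:C} tends to $\rho^q$ as $a\to\infty$, so only its behaviour as $a\downarrow1$ matters. If $q<q_*$, then $\Delta(a)<0$ for $a>1$ close to $1$, by \eqref{e:second}. If $q=q_*$, then $\Delta(a)\sim\frac16\Delta'''(1)(a-1)^3$ with $\Delta'''(1)>0$, by Lemma \ref{l:shape}(ii). In that case the ratio is bounded above exactly when $q\le3$. This proves the theorem.

As for the explicit values, Lemma \ref{l:shape}(iii) with $K=1$ and the limit at infinity give $C_{p,2,t}=\rho^2$. For $p=2$ and $q=4$, the ratio in \eqref{e:C} equals $\rho^4+4\rho^3v-(2-6\rho^2)v^2$ with $v=1/(a-1)$. Its maximum is $\rho^4(1-\rho^2)/(1-3\rho^2)$.\qed

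\subsection{Proof of Theorem \ref{t:tal}}

We follow the semigroup scheme of \cite{CEL,NPY}, with Proposition \ref{p:main}(b) in place of hypercontractivity. For $t>0$, put
\[
s=e^{-2t},\qquad\ep=\frac{1-s}{1+\log K}\in(0,1),\qquad p=2-\ep .
\]
Then
\[
(p-1)K^{p-2}\ge(1-\ep)(1-\ep\log K)\ge1-\ep(1+\log K)=s=\rho^2 .
\]
By Lemma \ref{l:shape}(iii), Proposition \ref{p:main}(b) applies with $q=2$ and $C=s$. For fixed $x_1$, we use it with the $K$-admissible family $(\nabla^K_{\mathbf y}H_{x_1})_{\mathbf y}$ and with $M-1$ in place of $M$. Integrating in $x_1$, we get
\begin{multline}\label{e:step}
\int\norm{P_tD_xF}_2^2\,\la(dx)\le\sum_{1\le n<M}\frac{s^{n-1}}{(n-1)!}\int\norm{H_\bx}_p^2\,\la^n(d\bx)\\
+\frac{s^{M-1}}{(M-1)!}\int\norm{H_\bx}_2^2\,\la^M(d\bx).
\end{multline}
H\"older's inequality gives $\norm{H_\bx}_p\le\norm{H_\bx}_1^\theta\norm{H_\bx}_2^{1-\theta}$, where $\theta=\ep/p\ge\ep/2$. Hence
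\[
\norm{H_\bx}_p^2\le\norm{H_\bx}_2^2\,e^{-(1-s)L_\bx}.
\]
The measure $2e^{-2t}dt$ in \eqref{e:var} becomes $ds$ on $(0,1)$. So \eqref{e:tal} follows by integrating \eqref{e:step} in $s$, provided that, for $L\ge0$ and $n\ge1$,
\[
J:=n\int_0^1s^{n-1}e^{-(1-s)L}ds\le\frac1{1+L/(n+1)} .
\]
To check this, integrate by parts to get $J=1-L\int_0^1s^ne^{-(1-s)L}ds$. The increasing functions $s$ and $e^{-(1-s)L}$ are positively correlated under the probability measure $ns^{n-1}ds$, so the last integral is at least $J/(n+1)$. Thus $J\le1-LJ/(n+1)$, as required.\qed

\section{A sharp inequality on product spaces}\label{s:product}

The constant \eqref{e:C} also governs general product spaces. Let $(\mathbb Y_i,\nu_i)$, $1\le i\le n$, be probability spaces, and let $E_i$ denote integration in the $i$-th variable. For $S\subseteq[n]=\{1,\dots,n\}$, set
\[
T_i=\rho I+(1-\rho)E_i,\qquad T=T_1\cdots T_n,\qquad\mathcal L_S=\prod_{i\in S}(I-E_i),\qquad\nu_S=\bigotimes_{i\in S}\nu_i .
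\]
For $p=2$, inequalities of the following type underlie \cite{KLLM,KLM}, where they are proved for smaller values of $\rho$ and without optimal constants. As in \cite{KLM}, we tensorize an inequality in one variable.

\begin{theorem}\label{t:product}
Let $p<q$ satisfy \eqref{e:range}, and let $C=C_{p,q,t}$. Then every bounded measurable $f$ on $\prod_i\mathbb Y_i$ satisfies
\[
\norm{Tf}_q^q\le\sum_{S\subseteq[n]}C^{|S|}\int\norm{\mathcal L_Sf(x_S,\cdot)}_p^q\,\nu_S(dx_S),
\]
where the inner norm is taken in the variables outside $S$. No smaller constant works for all product spaces. If $q>2$ and \eqref{e:range} fails, then no finite constant does.
\end{theorem}

\begin{proof}
i) Let $n=1$, and let $h\ge0$ be bounded with $Eh=1$. By \eqref{e:crit},
\[
E(Th)^q=1+qE\ph_q(Th)\le1+qE\ph_p(h)+CE(h-1)_+^q .
\]
Since $q\ge p$, we have $1+qE\ph_p(h)\le(1+pE\ph_p(h))^{q/p}=\norm h_p^q$. By homogeneity, every bounded $h\ge0$ satisfies
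\begin{equation}\label{e:onevar}
E(Th)^q\le(Eh^p)^{q/p}+CE(h-Eh)_+^q .
\end{equation}

ii) For $0\le k\le n$ and $S\subseteq[k]$, let $h^k_S$ be the $L^p$ norm of $\mathcal L_Sf$ in the variables indexed by $[k]\setminus S$. Put
\[
W_k=\sum_{S\subseteq[k]}C^{|S|}\norm{T_{k+1}\cdots T_nh^k_S}_q^q .
\]
Then $\norm{Tf}_q^q\le W_0$, and $W_n$ is the desired bound. So it suffices to prove that $W_{k-1}\le W_k$.

Fix $S\subseteq[k-1]$, and write $h=h^{k-1}_S$ and $T'=T_{k+1}\cdots T_n$. Minkowski's inequality gives $(E_k(T'h)^p)^{1/p}\le T'h^k_S$. Applied to the decomposition $\mathcal L_Sf=E_k\mathcal L_Sf+\mathcal L_{S\cup\{k\}}f$, it also gives $h\le E_kh+h^k_{S\cup\{k\}}$. Therefore $(T'h-E_kT'h)_+\le T'h^k_{S\cup\{k\}}$. Now use \eqref{e:onevar} for $T'h$ in the $k$-th variable, and integrate in the other variables:
\[
\norm{T_kT'h}_q^q\le\norm{T'h^k_S}_q^q+C\norm{T'h^k_{S\cup\{k\}}}_q^q .
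\]
Multiplying by $C^{|S|}$ and summing over $S$ gives $W_{k-1}\le W_k$.

iii) Take $n=1$ and $\mathbb Y_1=\{0,1\}$, with $\nu_1(\{1\})=\ep$, $f(0)=1$ and $f(1)=a>1$. As $\ep\to0$,
\[
\norm{Tf}_q^q-\norm f_p^q=\ep q\Delta(a)+o(\ep),\qquad E|f-Ef|^q=\ep(a-1)^q+o(\ep).
\]
So any valid constant is at least the supremum in \eqref{e:C}. This supremum is infinite when $q>\max(2,q_*)$, by \eqref{e:second}, and when $q=q_*>3$, by Lemma \ref{l:shape}(ii).
\end{proof}

\end{document}
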